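# The kernel and cokernel of Ng's map from the cord ring to the character scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng conjectured that the complexified abelian cord ring of a knot is the coordinate ring of the $SL_2(\mathbb C)$-character variety of its double branched cover. Nagasato proved that, modulo nilpotents, this holds exactly when the knot has no ghost characters. We compute the kernel and cokernel of Ng's map for every knot, nilpotents included, and so reconstruct the whole character scheme from the cord ring and its tautological quadratic module. We deduce an exact criterion for an isomorphism of schemes and decide the conjecture for all Montesinos and torus knots. The conjecture as originally stated fails for infinitely many 3-bridge knots, but holds for infinitely many knots of bridge numbers 4 and 5.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $G$. Let $\Sigma$ be its double branched cover, $\pi=\pi_1(\Sigma)$, and $\tau$ the deck involution. Fix a diagram with arcs $1,\dots,n$ and Wirtinger meridians $m_1,\dots,m_n$. Write a crossing as $(i;j,k)$, where $i$ is the overarc. Let $P=\mathbb C[x_{ab}]$ be the polynomial ring on the entries of a symmetric $n\times n$ matrix. The complexified abelian cord ring is
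$$A=HC_0^{ab}(K)\otimes\mathbb C=P/J,\qquad J=\big(x_{aa}-2,\ \ x_{aj}+x_{ak}-x_{ij}x_{ai}\big),$$
where $a$ runs over all arcs and $(i;j,k)$ over all crossings. Ng's generators are the $-x_{ab}$. The complex points of $A$ form Nagasato's *fundamental variety* $F_2(K)$. A point $x\in F_2(K)$ is a symmetric matrix, and $r(x)$ denotes its rank.

Let $R=\mathcal O(\operatorname{Hom}(\pi,SL_2))^{SL_2}$ be the ring of the character scheme of $\Sigma$. Its quotient $R_{\rm red}$ by the nilradical is the coordinate ring of the character variety $X(\Sigma)$. Ng's map is
$$g:A\to R,\qquad x_{ab}\mapsto \operatorname{tr}(m_am_b).$$
We distinguish three statements.

* **(Ng)** $A\to R_{\rm red}$ is an isomorphism. This is [Ng, Conjecture 5.7], as stated in [Na, Conjecture 4.3].
* **(Red)** $A_{\rm red}\to R_{\rm red}$ is an isomorphism. This is the version studied in [C1, Na, NS].
* **(Sch)** $A\to R$ is an isomorphism.

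Each of (Ng) and (Sch) implies (Red).

### Previous results

Ng proved (Ng) for 2-bridge knots [Ng]. Cornwell proved (Red) when all points of $F_2(K)$ have rank at most 3, which covers 3-bridge knots. He also showed that the map is not an isomorphism when some point has rank at least 5 [C1].

Nagasato calls $x\in F_2(K)$ a *ghost character* if it does not come from a trace-free character of $G$. He proved that (Red) holds if and only if there are no ghosts. He also showed that a ghost has either zero or two preimages in $X(\Sigma)$, without deciding which [Na]. Nagasato and Suzuki computed the ghosts of the torus knots $T(4,5)$ and $T(5,6)$ [NS].

Beyond 2-bridge knots, these results concern reduced varieties only. They do not determine the kernel or cokernel of $g$.

### New results

Define an $A$-module with a symmetric bilinear form by
$$M=\Big(\bigoplus_{a=1}^n Ae_a\Big)\Big/\big(e_j+e_k-x_{ij}e_i\big),\qquad \langle e_a,e_b\rangle=x_{ab},$$
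with one relation for each crossing. The relations in $J$ make the form well defined. Let $I_\ell\subset A$ be the ideal of $\ell\times\ell$ minors of $(x_{ab})$. For $u\in M$, let $\iota_u$ be contraction with $\langle u,\cdot\rangle$ on the exterior algebra, and put
$$N_\ell=\Lambda^\ell M\Big/\sum_{u\in M}\iota_u\big(\Lambda^{\ell+1}M\big).$$
The form extends to $\Lambda^\ell M$ by Gram determinants.

**Theorem 1.** *For every knot there is an exact sequence of $A$-modules*
$$0\to I_5\to A\xrightarrow{\ g\ }R\to N_4\to0 .$$
*More precisely, $R\cong A/I_5\oplus N_4$ as an $A$-algebra, where the product of $\omega,\omega'\in N_4$ is $\langle\omega,\omega'\rangle\in A/I_5$. The two summands are the $+1$ and $-1$ eigenspaces of $\tau$. In the same way, the ring of the scheme of trace-free characters of $G$ is $A/I_4\oplus N_3$.*

Thus a corrected form of Ng's conjecture holds for all knots: $A/I_5\cong R^\tau$.

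For $x\in F_2(K)$, let $M(x)$ be the fibre of $M$ at $x$. Put $d(x)=\dim M(x)\ge r(x)$ and $d(K)=\max_x d(x)$.

**Theorem 2.** *Let $K$ be any knot.*

(a) *The scheme-theoretic fibre of $\operatorname{Spec}R\to\operatorname{Spec}A$ over $x$ is empty if $r(x)\ge5$. Otherwise its length is*
$$1+\binom{d(x)-r(x)}{4-r(x)}.$$

(b) *(Sch) holds if and only if $d(K)\le3$. In particular it holds for all knots of bridge number at most 3. When $d(K)\le 3$, (Ng) holds if and only if $R$ is reduced.*

(c) *With $S,T$ ranging over the 4-element sets of arcs,*
$$X(\Sigma)\cong\big\{(x,(y_S)):\ x\in F_2(K),\ \ y_Sy_T=\det(x_{ab})_{a\in S,\,b\in T}\big\},$$
*and $X(\Sigma)/\tau\cong\{x\in F_2(K):r(x)\le4\}$. The ghosts are the points of rank at least 4. A ghost has two preimages in $X(\Sigma)$ if its rank is 4, and none otherwise.*

Part (c) contains Nagasato's criterion.

**Theorem 3.**

(a) *Let $K$ be a Montesinos knot with $t\ge3$ rational tangles, of denominators $\alpha_1,\dots,\alpha_t\ge2$. If $t\ge4$, all three statements fail. If $t=3$, then (Sch) and (Red) hold, while (Ng) holds if and only if some $\alpha_i$ is coprime to the other two.*

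(b) *Let $K=T(p,q)$ with $p,q\ge2$ and $q$ odd. The number of points of rank $r$ in $F_2(K)$ is*
$$\binom{\lfloor (p-1)/2\rfloor}{\lfloor (r-1)/2\rfloor}\binom{(q-1)/2}{\lfloor r/2\rfloor},$$
*except that it is $0$ when $p$ is odd and $r$ is even. Each of the three statements is equivalent to $\min(p,q)\le3$.*

(c) *Let $K=K_1\#K_2$ with both summands nontrivial. Each of the three statements is equivalent to $d(K_1)=d(K_2)=2$. In particular, all three fail for knots with at least three prime summands.*

For example, the 3-bridge pretzel knot $P(3,3,3)$ has no ghosts but violates (Ng). The failure for $\min(p,q)\ge4$ in (b) can also be read off from [Na] and Cornwell's remarks on torus knots in [C1].

**Theorem 4.** *All three statements hold for infinitely many prime knots of bridge number 4, and for infinitely many knots of bridge number 5.*

I know of no earlier example of bridge number greater than 3 for any of the three statements.

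The proof of Theorem 1 regards $SL_2$ as the unit sphere in the four-dimensional quadratic space of $2\times2$ matrices, and applies Weyl's invariant theory for $SO_4$.

## 2. Colourings

A *quadratic space* is a finite-dimensional complex vector space $W$ with a symmetric bilinear form, possibly degenerate. A *root* is a vector $w$ with $\langle w,w\rangle=2$. Its reflection $s_w(u)=u-\langle u,w\rangle w$ determines $w$ up to sign. A *colouring* in $W$ is a family of roots $w_1,\dots,w_n$ such that at each crossing
$$w_j+w_k=\langle w_i,w_j\rangle w_i,\qquad\text{that is,}\qquad w_k=-s_{w_i}(w_j).\tag{1}$$

The Gram matrix of a colouring is a point $x\in F_2(K)$. The map $e_a\mapsto w_a$ is then a form-preserving surjection from $M(x)$ onto the span of the colouring. Conversely, the $e_a$ form a colouring in $M(x)$. Hence $d(K)$ is the largest dimension of the span of a colouring, and $r(x)$ is the rank of the form on the span.

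Put $\Gamma=G/\langle\!\langle m_1^2\rangle\!\rangle$. Part (d) of the next lemma is the orthogonal case of Cornwell's correspondence between augmentations and representations [C2].

**Lemma 5.**

(a) *The rule $m_a\mapsto s_{w_a}$ is a bijection from colourings in $W$, up to an overall sign, to homomorphisms $G\to O(W)$ sending meridians to reflections.*

(b) *The span of a colouring is the smallest $G$-invariant subspace containing the root of any given meridian. If $\Gamma$ is generated by $\ell$ meridians, then $d(K)\le\ell$. In particular, $d(K)$ is at most the bridge number.*

(c) *If $r(x)=1$, then $d(x)=1$.*

(d) *Points of rank $r$ correspond bijectively to isomorphism classes of irreducible $r$-dimensional representations of $G$ that preserve a nondegenerate symmetric form and send meridians to reflections.*

*Proof.* (a) Equation (1) gives $s_{w_k}=s_{w_i}s_{w_j}s_{w_i}$, so a colouring defines a homomorphism. Conversely, given $\rho$, choose a root $w_1$ of $\rho(m_1)$. Propagate it along the knot by $w_k=-\rho(m_i)w_j$. Then $\rho(m_a)=s_{w_a}$ for all $a$, and (1) holds at every crossing except possibly the last.

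In the Clifford algebra with $uw+wu=\langle u,w\rangle$, roots satisfy $w^2=1$, and (1) reads $w_k=w_iw_jw_i^{-1}$. So the units $w_a$ satisfy all Wirtinger relations but one. They therefore satisfy the last one too. The only choice made was the sign of $w_1$.

(b) A subspace containing $w$ is invariant under $s_w$, and all meridians are conjugate. This gives the first assertion. The roots of $\ell$ generating meridians span an invariant subspace, which gives the second.

(c) In the line $M(x)/\mathrm{rad}$, equation (1) says $w_k=w_j$. So all $x_{ab}=2$. Then $M(x)$ is presented by the Fox colouring relations $e_j+e_k=2e_i$, and has dimension 1 because $\det K\ne0$.

(d) To $x$ associate $W=M(x)/\mathrm{rad}$. An invariant subspace is either orthogonal to every $w_a$, hence zero, or contains some $w_a$, hence equals $W$. Conversely, a representation as in (d) has a spanning colouring by (a) and (b). Its Gram matrix is well defined, because the form is unique up to a scalar and the colouring up to sign. The two constructions are mutually inverse. ∎

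## 3. Proof of Theorem 1

### 3.1. The algebra of a quadratic module

The definitions of $I_\ell$ and $N_\ell$ make sense for any module $M$ with a symmetric bilinear form over a commutative ring $A$. Here $I_\ell$ is generated by the values of the form on $\Lambda^\ell M$.

**Lemma 6.** *The module $B_\ell(M)=A/I_{\ell+1}\oplus N_\ell$ is a commutative associative $A$-algebra under $\omega\cdot\omega'=\langle\omega,\omega'\rangle$.*

*Proof.* Write $\equiv$ for congruence modulo $\sum_u\iota_u\Lambda M$. For $\alpha\in\Lambda^pM$, the Leibniz rule gives
$$\alpha\wedge\iota_u\eta\equiv(-1)^{p-1}\iota_u\alpha\wedge\eta.$$
Let $\beta=u_1\wedge\dots\wedge u_p$ and $\iota_\beta=\iota_{u_p}\cdots\iota_{u_1}$, so that $\iota_\beta\alpha=\langle\alpha,\beta\rangle$. Applying the congruence $p$ times gives
$$\alpha\wedge\iota_\beta\omega\equiv(-1)^{p(p-1)/2}(\iota_{u_1}\cdots\iota_{u_p}\alpha)\,\omega=\langle\alpha,\beta\rangle\,\omega.\tag{2}$$

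Take $\omega\in\Lambda^\ell M$. For $p=\ell+1$, the left side of (2) vanishes, so $I_{\ell+1}N_\ell=0$. The product is well defined, because $\langle\iota_u\gamma,\omega\rangle=\langle\gamma,u\wedge\omega\rangle\in I_{\ell+1}$ for $\gamma\in\Lambda^{\ell+1}M$. For $p=\ell$, (2) says that $\langle\beta,\omega\rangle\alpha=\langle\alpha,\beta\rangle\omega$ in $N_\ell$. This is associativity. ∎

### 3.2. Invariants of colourings

Let $V$ be a nondegenerate quadratic space of dimension $\ell$. Let $[v_1,\dots,v_\ell]$ be the determinant in a fixed orthonormal basis. We use Weyl's first and second fundamental theorems [We, §II.9 and §II.17]:

> The ring $\mathbb C[V^n]^{SO(V)}$ is generated by the symmetric products $\langle v_a,v_b\rangle$ and the alternating brackets $[v_{a_1},\dots,v_{a_\ell}]$. All relations follow from these three families:
> 1. the $(\ell+1)\times(\ell+1)$ minors of $(\langle v_a,v_b\rangle)$ vanish;
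> 2. $[v_{a_1},\dots,v_{a_\ell}][v_{b_1},\dots,v_{b_\ell}]=\det\langle v_{a_s},v_{b_t}\rangle$;
> 3. $\sum_{s=0}^\ell(-1)^s\langle v_b,v_{a_s}\rangle[v_{a_0},\dots,\widehat{v_{a_s}},\dots,v_{a_\ell}]=0$.

Give the free $P$-module $P^n$ the form $\langle e_a,e_b\rangle=x_{ab}$. Send $x_{ab}$ to $\langle v_a,v_b\rangle$, and send wedges of basis vectors to brackets. Relations 1–3 show that this defines a ring homomorphism $B_\ell(P^n)\to\mathbb C[V^n]^{SO(V)}$. The same relations hold in the ring $B_\ell(P^n)$ by construction, so Weyl's theorems provide an inverse. Thus
$$\mathbb C[V^n]^{SO(V)}\cong B_\ell(P^n).\tag{3}$$

For a crossing $c=(i;j,k)$, put $\theta_c=v_j+v_k-\langle v_i,v_j\rangle v_i$. Let $Y_V\subset V^n$ be the scheme of colourings. Its ideal $\mathfrak a$ is generated by the functions $\langle v_a,v_a\rangle-2$ and the coordinates of the vectors $\theta_c$.

**Proposition 7.** *There is an isomorphism of $A$-algebras $\mathcal O(Y_V)^{SO(V)}\cong A/I_{\ell+1}\oplus N_\ell$. Isometries of determinant $-1$ act by $+1$ on the first summand and by $-1$ on the second.*

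*Proof.* Let $L$ be the space of polynomials $F(v_1,\dots,v_n,w)$ on $V^{n+1}$ that are linear in $w$. The ideal $\mathfrak a$ is the image of the equivariant map
$$\bigoplus_a\mathbb C[V^n]\oplus\bigoplus_cL\to\mathbb C[V^n],\qquad (f_a,F_c)\mapsto\sum_af_a\,(\langle v_a,v_a\rangle-2)+\sum_cF_c(v,\theta_c).$$
Taking $SO(V)$-invariants is exact. By the first fundamental theorem for $n+1$ vectors, $L^{SO(V)}$ is generated over $\mathbb C[V^n]^{SO(V)}$ by the elements $\langle v_a,w\rangle$ and $[w,v_{a_2},\dots,v_{a_\ell}]$. Hence $\mathcal O(Y_V)^{SO(V)}$ is the quotient of the ring (3) by the ideal generated by
$$\langle v_a,v_a\rangle-2,\qquad\langle v_a,\theta_c\rangle,\qquad[\theta_c,v_{a_2},\dots,v_{a_\ell}].$$

The first two families are the generators of $J$. Put $\vartheta_c=e_j+e_k-x_{ij}e_i\in P^n$. The third family spans, over $P$, the image of $\sum_c\vartheta_c\wedge\Lambda^{\ell-1}P^n$. Laplace expansion shows that $\langle\vartheta_c\wedge\eta,\omega\rangle\in J$ for all $\eta$ and $\omega$. So the third family contributes nothing further to the even summand.

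The even summand of the quotient is therefore $A/I_{\ell+1}$. The odd summand is $N_\ell(P^n)$ modulo $JN_\ell(P^n)$ and the image of $\sum_c\vartheta_c\wedge\Lambda^{\ell-1}P^n$. This is $N_\ell(M)$, because
$$\Lambda M=\Lambda P^n\Big/\Big(J\Lambda P^n+\sum_c\vartheta_c\wedge\Lambda P^n\Big).$$
Finally, an isometry of determinant $-1$ fixes inner products and negates brackets. ∎

### 3.3. Dimensions four and three

The group $\pi$ is the subgroup of even words in
$$\Gamma=\langle m_a\mid m_a^2=1,\ m_k=m_im_jm_i\rangle,$$
and $\tau$ acts on it as conjugation by $m_1$. With $\gamma_a=m_am_1$, one has the classical presentation (cf. [Wa])
$$\pi=\langle\gamma_1,\dots,\gamma_n\mid\gamma_1=1,\ \gamma_k=\gamma_i\gamma_j^{-1}\gamma_i\rangle,\qquad\tau(\gamma_a)=\gamma_a^{-1}.$$
Indeed, inverting the generators is an automorphism of the presented group. The substitution $m_a=\gamma_am_1$ identifies the resulting semidirect product with $\Gamma$.

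Let $V$ be the space of $2\times2$ matrices with $\langle u,v\rangle=\operatorname{tr}(u\bar v)$, where $\bar v$ is the adjugate of $v$. Then $\langle v,v\rangle=2\det v$. Over any commutative ring,
$$u\bar vu=\langle u,v\rangle u-\det(u)\,v.$$
So the equations of $Y_V$ say that $v_a\in SL_2$ and $v_k=v_iv_j^{-1}v_i$. Setting $\rho(\gamma_a)=v_av_1^{-1}$ gives an isomorphism of schemes
$$Y_V\cong\operatorname{Hom}(\pi,SL_2)\times SL_2,\qquad (v_a)\mapsto(\rho,v_1).$$

The group $SL_2\times SL_2$ surjects onto $SO(V)$, acting by $v\mapsto h_1vh_2^{-1}$. This action sends $(\rho,v_1)$ to $(h_1\rho h_1^{-1},h_1v_1h_2^{-1})$. Restriction to $v_1=1$ therefore identifies $\mathcal O(Y_V)^{SO(V)}$ with $R$. Under this identification,
$$\langle v_a,v_b\rangle=\operatorname{tr}\rho(\gamma_a\gamma_b^{-1})=\operatorname{tr}\rho(m_am_b)=g(x_{ab}).$$
The isometry $v\mapsto\bar v$ has determinant $-1$. It preserves the slice $v_1=1$ and acts there as $\tau$. Proposition 7 now gives all the assertions about $R$.

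Next take for $V$ the three-dimensional subspace of trace-free matrices. Its roots satisfy $v^{-1}=\bar v=-v$, so $v_i\bar v_jv_i=v_i^{\pm1}v_jv_i^{\mp1}$. Thus $Y_V$ is the scheme of trace-free representations of $G$, and $\langle v_a,v_b\rangle=-\operatorname{tr}(v_av_b)$ is Nagasato's coordinate. Conjugation maps $SL_2$ onto $SO(V)$, so Proposition 7 gives the last assertion. ∎

## 4. Proof of Theorem 2

(a) Put $r=r(x)$ and $d=d(x)$. If $r\ge5$, the fibre is empty because $I_5R=0$.

Suppose $r\le4$. The summand $A/I_5$ contributes 1 to the length. Choose a basis of $M(x)$ consisting of orthonormal vectors $u_1,\dots,u_r$ and $d-r$ vectors in the radical. Contraction with a radical vector is zero. The image of $\iota_{u_s}$ is spanned by the exterior monomials not containing $u_s$. So the fibre of $N_4$ has as a basis the monomials of degree 4 containing all of $u_1,\dots,u_r$. There are $\binom{d-r}{4-r}$ of them.

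(b) If $d(K)\le3$, then every fibre of the finitely generated module $\Lambda^4M$ vanishes. Hence $\Lambda^4M=0$ by Nakayama's lemma. It follows that $N_4=0$ and $\Lambda^5M=0$, so $I_5=0$, and $g$ is an isomorphism. Conversely, if $g$ is an isomorphism, every fibre has length 1, and (a) gives $d(x)\le3$ for all $x$. The statement about bridge number is Lemma 5(b). The last sentence follows from $A\cong R$.

(c) We have $(R_{\rm red})^\tau=(R^\tau)_{\rm red}=A/\sqrt{I_5}$, which identifies $X(\Sigma)/\tau$. In the same way, the trace-free characters map onto the locus $r(x)\le3$. So the ghosts are the points of rank at least 4.

By Theorem 1, $R$ is generated by the $x_{ab}$ and the classes $y_S$ of the wedges $\bigwedge_{a\in S}e_a$. These embed $X(\Sigma)$ as a closed subset of the displayed set. The image is stable under $y\mapsto-y$ and maps onto the locus $r(x)\le4$.

The symmetric matrix of $4\times4$ minors of $x$ has rank $\binom{r(x)}4$. So the displayed equations have only the solution $y=0$ if $r(x)\le3$, exactly two solutions $\pm y$ if $r(x)=4$, and no solution if $r(x)\ge5$. Hence the embedding is onto. ∎

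## 5. Proof of Theorem 3

We use the following result of Detcherry, Kalfagianni and Sikora [DKS, §1 and Corollary 5.10].

> Let $\Sigma$ be a rational homology sphere that is Seifert fibred over $S^2$ with at most three exceptional fibres. Then $X(\Sigma)$ is finite. If one of the three multiplicities is coprime to the other two, then $R$ is reduced.

### 5.1. Montesinos knots

The following facts are standard [BZ, Chapter 12], [BoZ]. The knot has bridge number $t$. Its cover $\Sigma$ is Seifert fibred over $S^2$, with
$$\pi=\langle c_1,\dots,c_t,h\mid h\text{ central},\ c_i^{\alpha_i}h^{\beta_i}=1,\ c_1\cdots c_t=1\rangle.$$
The group $G$ surjects onto the polygon group
$$\langle s_1,\dots,s_t\mid s_i^2=(s_is_{i+1})^{\alpha_i}=1\rangle\qquad(\text{indices mod }t),$$
and each $s_i$ is the image of a meridian.

**The case $t\ge4$.** On a space with basis $u_1,\dots,u_t$, put $\langle u_i,u_i\rangle=2$ and $\langle u_i,u_{i+1}\rangle=-2\cos(\pi/\alpha_i)$. Choose the other products freely. Then $s_i\mapsto s_{u_i}$ is a representation: $s_{u_i}s_{u_{i+1}}$ rotates a nondegenerate plane through $2\pi/\alpha_i$ and fixes its orthogonal complement. By Lemma 5, it comes from a colouring whose span contains every $u_i$.

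The Gram determinant of $u_1,\dots,u_4$ contains the monomial $\langle u_1,u_3\rangle^2\langle u_2,u_4\rangle^2$. It is therefore nonzero for a generic choice. So $K$ has a ghost, and all three statements fail.

**The case $t=3$.** By Theorem 2(b), (Sch) holds, and (Ng) is equivalent to $R$ being reduced. If some $\alpha_i$ is coprime to the other two, [DKS] applies. Otherwise $R$ is not reduced. This follows from Detcherry's theorem on exceptional abelian characters [D]; we include a short proof.

After relabelling, there are primes $p\mid\gcd(\alpha_1,\alpha_2)$ and $p'\mid\gcd(\alpha_1,\alpha_3)$. They are odd, because $H_1(\Sigma)$ has odd order. Choose roots of unity $\zeta_2,\zeta_3$ of orders $p,p'$ with $\zeta_2\zeta_3\ne1$, and put $\zeta_1=(\zeta_2\zeta_3)^{-1}$. Then $\zeta_i^{\alpha_i}=1$ and $\zeta_i\ne\pm1$ for all $i$.

Let $C=\mathbb C[u,v]/(u^2,v^2)$. The assignment
$$h\mapsto1,\qquad c_1\mapsto\begin{pmatrix}\zeta_1&0\\0&\zeta_1^{-1}\end{pmatrix},\qquad c_2\mapsto\begin{pmatrix}\zeta_2&u\\v&\zeta_2^{-1}\end{pmatrix},\qquad c_3\mapsto(c_1c_2)^{-1}$$
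is a representation over $C/(uv)$. It suffices to check this for $u=0$ and for $v=0$. In both cases each $c_i$ is triangular with distinct eigenvalues $\zeta_i^{\pm1}$, so $c_i^{\alpha_i}=1$.

Consider the matrices in $SL_2(C)$ with diagonal entries in $\mathbb C+\mathbb Cuv$, upper right entry in $\mathbb Cu$, and lower left entry in $\mathbb Cv$. They form a group, which is a central extension by $\mathbb C$ of its reduction modulo $uv$. Since $H^2(\pi;\mathbb C)\subset H^2(\Sigma;\mathbb C)=0$, our representation lifts to this group. In the lift,
$$\operatorname{tr}[c_1,c_2]=2-\det(c_1c_2-c_2c_1)=2-(\zeta_1-\zeta_1^{-1})^2uv.$$
We obtain a homomorphism $R\to C$ whose image is not contained in $\mathbb C$. If $R$ were reduced, it would be a finite product of copies of $\mathbb C$, and no such homomorphism to the local ring $C$ would exist. This proves (a).

### 5.2. Torus knots

Write $G=\langle a_0,b_0\mid a_0^p=b_0^q\rangle$ and $z=a_0^p$. Choose integers $u,v$ with $uq-vp=1$, and put $a=a_0^u$, $b=b_0^v$. Then $ab^{-1}$ is a meridian [BZ, Chapter 3], and
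$$G=\langle a,b,z\mid z\text{ central},\ a^p=z^u,\ b^q=z^v\rangle.$$
The inverse substitution is $a_0=a^qz^{-v}$, $b_0=z^ub^{-p}$.

We use Levelt's theorem [BH, Proposition 3.3 and Theorem 3.5]:

> A pair $a,b\in GL_r(\mathbb C)$ with $\operatorname{rank}(a-b)=1$ is irreducible if and only if its two characteristic polynomials are coprime. Any two coprime monic polynomials of degree $r$ with nonzero constant terms arise from such a pair, unique up to conjugacy.

Consider a representation as in Lemma 5(d). The element $z$ acts by a scalar $\epsilon=\pm1$, so $a$ and $b$ are diagonalizable. Their eigenvalues are simple: an eigenspace of dimension at least 2 would meet $\ker(a-b)$ and give a common eigenvector. Their spectra $E_a,E_b$ therefore satisfy the following conditions.

* They are disjoint sets of size $r$, each closed under inversion.
* They consist of roots of $t^p-\epsilon^u$ and of $t^q-\epsilon^v$, respectively.
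* Exactly one contains $-1$, since $\det(ab^{-1})=-1$. By parity, exactly one contains $1$.

Conversely, by Levelt's theorem such data $(\epsilon,E_a,E_b)$ determine a unique irreducible representation with $\operatorname{rank}(a-b)=1$. Its dual has the same data, so it preserves a nondegenerate symmetric or alternating form. Since $\det(ab^{-1})=-1$, the form is symmetric and $ab^{-1}$ is a reflection.

It remains to count the data. The two binomials have no common non-real root. They have $\lfloor(p-1)/2\rfloor$ and $(q-1)/2$ pairs of non-real roots in the cases below, and the second has exactly one real root.

* If $p$ is even, then $u$ is odd. The first binomial must have a real root, so $\epsilon=1$ and $-1\in E_a$. For even $r$ we have $1\in E_a$, and we choose $r/2-1$ pairs for $E_a$ and $r/2$ pairs for $E_b$. For odd $r$ we have $1\in E_b$, and we choose $(r-1)/2$ pairs for each.
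* If $p$ is odd, then $u+v$ is odd. The real roots $\epsilon^u,\epsilon^v$ must differ, so $\epsilon=-1$. Then $r$ is odd, and we choose $(r-1)/2$ pairs for each.

This gives the stated formula. If $\min(p,q)\ge4$, there is a point of rank 4 when $p$ is even, and of rank 5 when $p$ is odd. So all three statements fail.

If $\min(p,q)\le3$, the bridge number is at most 3, so (Sch) holds. The cover of $T(2,s)$ is a lens space. The cover of $T(3,s)$ is Seifert fibred with multiplicities $(2,3,s)$ for odd $s$, and $(3,3,s/2)$ for even $s$. In every case $R$ is reduced by [DKS], so (Ng) holds. This proves (b).

### 5.3. Composite knots

The group $G$ is the amalgam of the groups of $K_1$ and $K_2$ along a meridian. By Lemma 5, the span of a colouring of $K$ is $W_1+W_2$, where $W_i$ is the span of a colouring of $K_i$ and both contain a common root $w$.

Conversely, take colourings of the summands with spans $W_i=\mathbb Cw\perp U_i$. They combine to a spanning colouring of $K$ in $\mathbb Cw\perp(U_1\oplus U_2)$, for *any* choice of pairing between $U_1$ and $U_2$. Hence
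$$d(K)=d(K_1)+d(K_2)-1.\tag{4}$$

Every nontrivial knot has an irreducible trace-free $SU(2)$-representation [KM, Corollary 7.17]. So $d(K_i)\ge2$. Choose the colourings with $\dim W_i=d(K_i)$. By Lemma 5(c), each $U_i$ contains a non-isotropic vector $u_i$.

Suppose $d(K_1)\ge3$. Choose $0\ne u'\in U_1$ orthogonal to $u_1$. Choose the pairing with $\langle u_1,u_2\rangle=0$ and $\langle u',u_2\rangle=c$. The Gram determinant of $w,u_1,u',u_2$ is
$$2\langle u_1,u_1\rangle\big(\langle u',u'\rangle\langle u_2,u_2\rangle-c^2\big),$$
which is nonzero for generic $c$. So $K$ has a ghost, and all three statements fail. The case $d(K_2)\ge3$ is symmetric.

Suppose instead that $d(K_1)=d(K_2)=2$. Then (Sch) holds by (4). Let $\pi_i$ be the fundamental group of the double branched cover of $K_i$. For any $\rho:\pi_i\to SL_2(\mathbb C)$, the matrices $\rho(\gamma_a)$ form a colouring. Their span contains the identity and has dimension at most 2, so they commute. Thus $\rho$ has finite abelian image and is conjugate to some $\chi\oplus\chi^{-1}$.

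A nonzero class in $H^1(\pi_i;\chi^{\pm2})$ would give a non-diagonalizable triangular representation, which is impossible. Also $H^1(\pi_i;\mathbb C)=0$. Hence $H^1(\pi_i;\operatorname{Ad}\rho)=0$. So the tangent space of $\operatorname{Hom}(\pi_i,SL_2)$ at each point equals that of the orbit, and this scheme is smooth. Since $\pi=\pi_1*\pi_2$, the scheme $\operatorname{Hom}(\pi,SL_2)$ is smooth too. Hence $R$ is reduced and (Ng) holds.

Finally, (4) gives $d\ge3$ for every composite knot, which proves the last sentence of (c). ∎

## 6. Proof of Theorem 4

We use two theorems of Schubert on the bridge number $b$ [S]. First, $b-1$ is additive under connected sum. Second, a satellite of wrapping number $w$ has bridge number at least $w$ times that of its companion.

### 6.1. Bridge number 5

We use Motegi's graph manifolds [Mot], which Zentner studied as double branched covers [Z]. Let $s\ge3$ be odd. Let $E_1,E_2$ be the exteriors of $T(2,3)$ and $T(2,s)$, with meridians $\mu_i$ and Seifert fibres $h_i$. Glue them so that $h_1=\mu_2$ and $h_2=\mu_1$. The result $Y_s$ is toroidal, and $|H_1(Y_s)|=12s-1$.

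Each $E_i$ is a union of two solid tori, each meeting $\partial E_i$ in an annulus with core $h_i$. Since $h_1$ and $h_2$ intersect once, each solid torus of $E_1$ meets each solid torus of $E_2$ in a disc. Pairing them off gives a Heegaard splitting of genus 2. So $Y_s$ is the double branched cover of a link $L_s$ of bridge number at most 3 [BiH]. This link is a knot because $|H_1(Y_s)|$ is odd. Its bridge number is 3 because $Y_s$ is not a lens space.

We recall Motegi's argument that every $\rho:\pi_1(Y_s)\to SL_2(\mathbb C)$ is abelian. Noncentral matrices have abelian centralizers. So if $\rho(\pi_1E_1)$ were nonabelian, $\rho(h_1)=\rho(\mu_2)$ would be central. Then $\rho(\pi_1E_2)$ would be central, hence so would $\rho(\mu_1)=\rho(h_2)$, and hence so would $\rho(\pi_1E_1)$. This is a contradiction, and the same argument applies to $E_2$. The image is therefore generated by the commuting matrices $\rho(\mu_1)$ and $\rho(\mu_2)$.

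We claim that $d(L_s)=2$. Suppose that $d(x)\ge3$ for some $x$. As $r(x)\le3$, Theorem 2 shows that $x$ is the Gram matrix of the $\rho(\gamma_a)$ for some representation $\rho$. This representation is abelian with image of odd order, so we may take it to be diagonal. By Lemma 5(c) it is nontrivial, so some $\rho(\gamma_b)$ is noncentral.

Choose a nonzero linear functional $\phi$ on $M(x)$ with $\phi(e_1)=\phi(e_b)=0$, and put
$$v_a=\rho(\gamma_a)+\begin{pmatrix}0&\phi(e_a)\\0&0\end{pmatrix}.$$
These matrices have Gram matrix $x$, satisfy (1), and have $v_1=1$. So they define a representation of $\pi_1(Y_s)$. It is nonabelian, since $v_b$ is diagonal and noncentral while some $v_a$ is not diagonal. This contradiction proves the claim.

By Theorem 3(c), all three statements hold for the knots $L_s\#L_s$. They have bridge number 5 and distinct determinants $(12s-1)^2$.

### 6.2. Prime knots of bridge number 4

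**Construction.** Let $E$ be the trefoil exterior, with
$$\pi_1E=\langle\mu,\nu\mid\mu\nu\mu=\nu\mu\nu\rangle.$$
Its meridian is $\mu$ and its longitude is $z\mu^{-6}$, where $z=(\mu\nu)^3$. Attaching a 2-handle $D^2\times I$ along $\mu$ gives a ball. Two arcs of the form $\{\mathrm{pt}\}\times I$ make it a tangle. By van Kampen's theorem, the tangle group modulo squares of meridians is
$$\langle\mu,\nu,m\mid\mu\nu\mu=\nu\mu\nu,\ m^2=(m\mu)^2=1\rangle.$$

The double branched cover of the tangle consists of two copies of $E$ joined along meridional annuli. It is the exterior of the granny knot. Put $\tilde\nu=m\nu^{-1}m$ and $\tilde z=(\mu\tilde\nu)^3$. The group of the cover is generated by $\mu,\nu,\tilde\nu$, subject to the two braid relations. Its meridian is $\mu$, and its longitude is
$$(z\mu^{-6})\cdot m(z\mu^{-6})^{-1}m=z\tilde z\mu^{-12}.$$

Every Dehn filling of this cover is obtained by closing the tangle with a rational tangle [Mon]. For $a\ge1$, let $K_a$ be the closure corresponding to the slope $(z\tilde z)^a\mu^{-(6a+1)}$. Then
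$$\pi=\langle\mu,\nu,\tilde\nu\mid\mu\nu\mu=\nu\mu\nu,\ \ \mu\tilde\nu\mu=\tilde\nu\mu\tilde\nu,\ \ (z\tilde z)^a=\mu^{6a+1}\rangle,$$
$$\tau:\quad\mu\mapsto\mu^{-1},\qquad\nu\mapsto\tilde\nu^{-1},\qquad\tilde\nu\mapsto\nu^{-1}.$$
The group $H_1(\Sigma)=\mathbb Z/(6a-1)$ is generated by $\mu$. So the $K_a$ are knots, and they are pairwise distinct.

**Primality and bridge number.** The manifold $\Sigma$ is the union of two trefoil exteriors and a Seifert piece over an annulus with one cone point of order $a$. These pieces are irreducible with incompressible boundary. Hence $\Sigma$ is irreducible and $K_a$ is prime.

The knot lies in the solid torus complementary to $E$ and meets a meridian disc twice. Its wrapping number is even, and it is nonzero because $\mu\ne1$ in $\pi$. So the wrapping number is 2 and $b(K_a)\ge4$. For equality, put the trefoil in 2-bridge position and place the rational tangle, drawn with two maxima and no minima, at one of its maxima. Thus $b(K_a)=4$, and $d(K_a)\le4$.

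**The scheme $H=\operatorname{Hom}(\pi,SL_2)$ is smooth.** Use the same letters for group elements and their matrices. The matrices $\mu,\nu,\tilde\nu$ are conjugate, so they have a common trace $t$. Put $y=\operatorname{tr}\mu\nu$ and $\tilde y=\operatorname{tr}\mu\tilde\nu$. For matrices in $SL_2$ of equal trace, over any commutative ring, Cayley–Hamilton gives $\mu\nu\mu-\nu\mu\nu=(y-1)(\mu-\nu)$. So the braid relations become
$$(y-1)(\mu-\nu)=0,\qquad(\tilde y-1)(\mu-\tilde\nu)=0.\tag{5}$$
Moreover, $y=1$ implies $z=-1$, and $\nu=\mu$ implies $z=\mu^6$. The same holds with tildes.

No complex point has both $y=1$ and $\tilde\nu=\mu$. Indeed, the last relation of $\pi$ would give $(-\mu^6)^a=\mu^{6a+1}$, so $\mu=\pm1$. Then $\nu=\mu$ and $y=2$, a contradiction. By symmetry, no point has both $\tilde y=1$ and $\nu=\mu$.

So $y=1$ implies $\tilde\nu\ne\mu$, then $\tilde y=1$ by (5), and then $\nu\ne\mu$. The same conclusions follow from $\tilde y=1$. Hence $H$ is covered by the two open subschemes
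$$H'=\{y\ne1,\ \tilde y\ne1\},\qquad H''=\{\nu\ne\mu,\ \tilde\nu\ne\mu\}.$$

On $H'$, (5) gives $\nu=\tilde\nu=\mu$. So $H'$ is open in $\operatorname{Hom}(\mathbb Z/(6a-1),SL_2)$. This scheme is smooth, since the representation scheme of a finite group is a finite disjoint union of reduced orbits.

On $H''$, (5) gives $y=\tilde y=1$. So $H''$ is open in the scheme
$$Z=\{\mu^{6a+1}=1,\ \ \operatorname{tr}\nu=\operatorname{tr}\tilde\nu=\operatorname{tr}\mu,\ \ y=\tilde y=1\}.$$
The projection $Z\to\{\mu^{6a+1}=1\}$ is equivariant, and its target is a disjoint union of reduced orbits. It therefore suffices to show that the fibres are smooth.

The fibre over $\mu=1$ is empty. Let $\mu=\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta\ne1$ of odd order. The trace equations give
$$\nu_{11}=-\frac{\zeta^{-2}}{\zeta-\zeta^{-1}},\qquad\nu_{22}=\frac{\zeta^{2}}{\zeta-\zeta^{-1}},$$
and $\det\nu=1$ becomes
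$$\nu_{12}\nu_{21}=-\frac{t^2-3}{t^2-4}.$$
The right side is nonzero, since $t^2=3$ would force $\zeta$ to have order 12. The same equations hold for $\tilde\nu$. So the fibre is a product of two smooth conics. Thus $H$ is smooth and $R$ is reduced.

**The involution acts trivially.** A character of $\pi$ is determined by the traces of
$$\mu,\quad\nu,\quad\tilde\nu,\quad\mu\nu,\quad\mu\tilde\nu,\quad\nu\tilde\nu,\quad\mu\nu\tilde\nu.$$
The involution $\tau$ exchanges $y$ and $\tilde y$ and fixes the other five traces. But $y=\tilde y$ on both $H'$ and $H''$. So $\tau$ fixes every character. Since $R$ is reduced, $\tau$ acts trivially on $R$, and $N_4=0$ by Theorem 1.

Since $r(x)\le d(x)\le4$ for all $x$, Theorem 2(a) now forces $d(K_a)\le3$. By Theorem 2(b), all three statements hold for $K_a$. ∎

Two questions are not settled here: whether (Red) implies (Sch) for every knot, and whether knots without ghost characters have bounded bridge number.
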